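# Zero entropy diffeomorphisms far from Morse-Smale systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a negative answer to the old question whether every diffeomorphism with zero topological entropy is a limit of Morse-Smale diffeomorphisms. Every closed manifold of dimension at least three carries a smooth counterexample for the $C^1$ topology. Every closed orientable surface carries a smooth counterexample for all the $C^r$ topologies with $r>1$. On spheres the examples are real analytic and have finitely many recurrent points, all of them hyperbolic.

## 1. Introduction

Morse-Smale diffeomorphisms are the simplest structurally stable systems, and they have zero topological entropy. At the other extreme, a transversal homoclinic orbit produces a horseshoe, and hence positive entropy, for all nearby maps [S]. It is natural to hope that, up to a small perturbation, the Morse-Smale systems account for all the dynamics of zero entropy. Pujals and Sambarino [PS] record this as an old question.

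QUESTION. *Is every diffeomorphism of a closed manifold with zero topological entropy a limit of Morse-Smale diffeomorphisms?*

On the circle the answer is yes, because Morse-Smale diffeomorphisms are dense. In higher dimension there is a partial positive answer: if the entropy vanishes on a whole $C^1$ neighborhood of $f$, then $f$ is a $C^1$ limit of Morse-Smale diffeomorphisms. After work of Carvalho [Ca] on the two-sphere, this was proved for surfaces in [PS], in dimension three by Bonatti, Gan and Wen [BGW], and in every dimension by Crovisier [Cr].

What remains is the boundary of the set of zero entropy diffeomorphisms, about which little is known; see the survey [CP]. Theorems on dense sets of systems do not decide the question there. This applies also to the recently announced proofs of the $C^1$ density conjectures of Smale [Sh] and Palis [YY], which we do not use. We prove that the answer is negative.

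THEOREM A. *Let $M$ be a closed manifold of dimension $d\geq 3$. There is a $C^\infty$ diffeomorphism $f$ of $M$ with zero topological entropy such that every diffeomorphism in some $C^1$ neighborhood of $f$ has a cycle. One can take $f$ arbitrarily $C^1$-close to the identity.*

*On the sphere $S^d$ there is also a real analytic example with finitely many recurrent points, all of them periodic and hyperbolic.*

Here a *cycle* is a sequence of hyperbolic periodic orbits $O_1,\dots,O_k,O_{k+1}=O_1$, $k\geq1$, such that $W^u(O_i)\setminus O_i$ meets $W^s(O_{i+1})$ for each $i$. A diffeomorphism is *Morse-Smale* if its nonwandering set consists of finitely many hyperbolic periodic orbits whose invariant manifolds meet transversally. By the inclination lemma, a cycle with transversal intersections gives a transversal homoclinic orbit. Hence a Morse-Smale diffeomorphism has no cycle. By the Kupka-Smale theorem, an open and dense subset of the neighborhood in Theorem A consists of diffeomorphisms with horseshoes.

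The mechanism of Theorem A needs three dimensions. On surfaces we replace it by a metric one, which persists under any Hölder bound on the derivative.

THEOREM B. *Every closed orientable surface carries a $C^\infty$ diffeomorphism $f$ with zero topological entropy and the following property. Given $0<\alpha<1$ and $C>0$, every diffeomorphism which has $C^{1+\alpha}$ norm at most $C$ and is sufficiently $C^1$-close to $f$ has a cycle.*

*On $S^2$ one can take $f$ real analytic, with finitely many recurrent points, all of them periodic and hyperbolic.*

COROLLARY. *Suppose that $\dim M\geq3$ and $1\leq r\leq\infty$, or that $M$ is an orientable surface and $1<r\leq\infty$. Then the set of zero entropy diffeomorphisms in $\mathrm{Diff}^r(M)$ is not contained in the closure of the Morse-Smale ones.*

In particular, the robustness assumption in the result of [BGW] and [Cr] cannot be dropped. We do not settle the question for surfaces in the $C^1$ topology. Also, our surface examples reverse orientation, and the proof uses this.

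Theorem B should be compared with a theorem of Newhouse and Palis [NP], which implies that a surface diffeomorphism with a finite hyperbolic *nonwandering* set is a limit of Morse-Smale ones. For $r>1$, the nonwandering set cannot be replaced there by the set of recurrent points. For related work on the removal of cycles, see the counterexample of Pugh, Walker and Wilson [PWW] and the paper of Malta and Pacifico [MP].

Let us describe the proofs. Our examples have an attracting graph, formed by two saddles $p,q$ and their one-dimensional unstable manifolds. The unstable eigenvalue is positive at $p$ and negative at $q$. This difference of signs makes the connection from $p$ to $q$ indestructible. A perturbation without cycles must therefore break the connection from $q$ to $p$. The two unstable branches of $q$ then follow the same unstable branch of $p$, one on each side of it.

In dimension at least three, we arrange that these two strands exchange their positions relative to $W^s(q)$ along the way. One of them must then meet $W^s(q)$. On a surface, we arrange that their distance to $W^s(q)$ oscillates by a large factor. The time they spend near $q$ then oscillates as well, and this produces entropy.

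Some ingredients are classical. The underlying flow is a dissipative version of the Euler top; similar heteroclinic networks on spheres appear in [ACL]. That an oscillating passage time produces horseshoes is the mechanism of torus breakdown of Afraimovich and Shilnikov [AS]; see [LR] for forced attracting cycles. Those works find horseshoes for particular perturbations. The point here is to prevent *every* small perturbation from being Morse-Smale.

Section 2 contains the construction and the proof of Theorem A. Theorem B is proved in Section 3.

## 2. Proof of Theorem A

We carry out the construction for every $d\geq2$. Write the points of the unit sphere $S^d\subset\mathbb R^{d+1}$ as $(a,b,y,z)$, with $z\in\mathbb R^{d-2}$. Set
$$V=b^2y^2+\sum_{i=1}^{d-2}(i+1)z_i^2,\qquad X_0=(b^2-y^2)\,\partial_a-ab\,\partial_b+ay\,\partial_y .$$
The field $X_0$ is tangent to $S^d$ and preserves $V$. Let $\varphi_t$ be the flow of
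$$X=X_0-\nabla V,$$
where the gradient is taken on the sphere. This flow commutes with the change of sign of any one of the coordinates $b,y,z_i$. In particular it preserves $\{b=0\}$ and $\{y=0\}$.

The set $\Gamma=\{V=0\}$ is the union of two great circles, which meet at
$$p=(-1,0,0,0),\qquad q=(1,0,0,0).$$
On the circle $\{y=z=0\}$ the flow goes from $p$ to $q$. On the circle $\{b=z=0\}$ it goes from $q$ to $p$. We write $\gamma(t)=\varphi_t(0,1,0,0)$.

Let $\sigma$ change the sign of $y$ if $d=2$, and the signs of both $y$ and $z_1$ if $d\geq3$. Define an analytic vector field on $S^d$ by
$$W=-\nabla V\quad(d=2),\qquad W=\Pi\,\mathsf J\,\nabla V\quad(d\geq3).$$
Here $\Pi$ is the orthogonal projection onto $TS^d$, and $\mathsf J$ is the skew-symmetric matrix which sends $\partial_y$ to $\partial_{z_1}$, sends $\partial_{z_1}$ to $-\partial_y$, and kills the other coordinate vectors. For $d\geq3$ the field $W$ preserves $V$.

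Given a smooth function $\rho\geq0$, let $K_\rho$ be the time-one map of $\rho W$, and put
$$f_\rho=K_\rho\circ\sigma\circ\varphi_1 .$$
Thus $f_0=\sigma\circ\varphi_1$, and $f_\rho=f_0$ on $\Gamma$.

LEMMA 2.0.1. *Every $f_\rho$ has zero topological entropy. Its recurrent points are $p$, $q$ and finitely many other points, and the latter are periodic and hyperbolic.*

Fix a smooth function $\rho_0\geq0$, even in $b$, which equals $1$ at $(0,\pm1,0,0)$ and is supported very near these two points. We require that its support miss $\{b=0\}$ and meet the curve $\gamma$ only inside $\gamma((-\frac12,\frac12))$.

LEMMA 2.0.2. *Let $\kappa=-1$ if $d\geq3$, and let $\kappa\in(0,1)$ be arbitrary if $d=2$. There is a positive multiple $\rho$ of $\rho_0$ with the following property. If $N$ is even and $t<0<t+N$, then at the point $\gamma(t)$,*
$$d(y\circ f_\rho^N)=\begin{cases}\kappa\,\omega(t,N)\,dy&\text{if }t\in\mathbb Z,\\ \omega(t,N)\,dy&\text{if }t\in\mathbb Z+\frac12,\end{cases}$$
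*where $\omega(t,N)>0$ does not depend on $\kappa$.*

These two lemmas are proved in subsection 2.1. In the next two, $d\geq3$ and $\rho$ is given by Lemma 2.0.2.

LEMMA 2.0.3. *Let $F$ be a diffeomorphism of a closed manifold which contains a neighborhood of $\Gamma$ as an open subset. Assume that $F=f_\rho$ near $\Gamma$. Then every diffeomorphism sufficiently $C^1$-close to $F$ has a cycle.*

LEMMA 2.0.4. *There is a compactly supported $C^\infty$ diffeomorphism of $\mathbb R^d$ which has zero entropy, is isotopic to the identity with compact support, and coincides with $f_\rho$ on an embedded copy of a neighborhood of $\Gamma$.*

Their proofs occupy subsections 2.2 to 2.4. We now deduce Theorem A.

By Lemma 2.0.3, every diffeomorphism in a $C^1$ neighborhood of $f_\rho$ has a cycle. This neighborhood contains $f_{\rho'}$ whenever $\rho'\geq0$ is a polynomial sufficiently $C^2$-close to $\rho$. The map $f_{\rho'}$ is analytic. The points $p,q$ are hyperbolic for $f_\rho$ (see subsection 2.2), and hence for $f_{\rho'}$. Lemma 2.0.1 now gives the assertion about spheres.

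For a general manifold, let $(F_t)_{0\leq t\leq1}$ be a smooth compactly supported isotopy from the identity to the map of Lemma 2.0.4. Fix a smooth function $\beta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $T_n$ rotate the first two coordinates of $x\in\mathbb R^d$ by the angle $2\pi\beta(|x|)/n$. Its derivative grows at most linearly under iteration, so it has zero entropy.

Choose a round ball $D$ inside the unit ball whose images $T_n^i(D)$, $0\leq i<n$, are disjoint. After conjugating by a contracting similarity, we may assume that the isotopy is supported in $D$. This conjugation does not increase $C^1$ distances to the identity. Define
$$G=T_n^{i+1}\circ F_{(i+1)/n}\circ F_{i/n}^{-1}\circ T_n^{-i}\quad\text{on }T_n^i(D),\qquad 0\leq i<n,$$
and $G=T_n$ elsewhere. Then $G^n=F_1$ on $D$, so $G$ has zero entropy. Moreover $G$ tends to the identity in $C^1$ as $n\to\infty$.

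Place $G$ in a fixed chart of $M$ and extend it by the identity. If $g$ is $C^1$-close to $G$, then Lemma 2.0.3, applied to $G^n$, gives a cycle for $g^n$, and hence for $g$. This proves Theorem A.

### 2.1. Proofs of Lemmas 2.0.1 and 2.0.2

The critical points of $V$ on the sphere are the solutions of
$$\big(0,\;by^2,\;b^2y,\;((i+1)z_i)_i\big)=\nu\,(a,b,y,z),\qquad \nu\in\mathbb R .$$
For $\nu=0$ we get $\Gamma$. For $\nu\neq0$ we get a finite set $\Sigma$, formed by the four points $(0,\pm2^{-1/2},\pm2^{-1/2},0)$ and the points where some $z_i=\pm1$. The field $X$ vanishes on $\Sigma$.

The points of $\Sigma$ are nondegenerate critical points. At the first four, if $\vartheta$ denotes the increment of the polar angle of $(b,y)$, the quadratic part of $V$ is
$$-\tfrac12a^2-\vartheta^2+\sum_j(j+\tfrac12)z_j^2 .$$
At $z_i=\pm1$ it is
$$-(i+1)(a^2+b^2+y^2)+\sum_{j\neq i}(j-i)z_j^2 .$$

Since $XV=-|\nabla V|^2$, $V\circ\sigma=V$ and $V\circ K_\rho\leq V$, we have
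$$V(f_\rho(x))\leq V(x)-\int_0^1|\nabla V(\varphi_t(x))|^2\,dt. \tag{1}$$
Hence all recurrent points lie in $\Gamma\cup\Sigma$. On this set $K_\rho$ is the identity. So the recurrent points are $p$, $q$ and the points of $\Sigma$, and they have period at most two. By Poincaré recurrence and the variational principle, the topological entropy is zero.

Let $H$ be the Hessian form of $V$ at a point of $\Sigma$. By (1) and nondegeneracy, $H(Df_\rho^2\,w)<H(w)$ for every $w\neq0$. An eigenvalue of modulus one would give a nonzero vector recurrent under $Df_\rho^2$, contradicting this inequality. This proves Lemma 2.0.1. □

We turn to Lemma 2.0.2. The flow preserves $\{y=0\}$ and each of its sides. Therefore, along $\gamma$, the form $d(y\circ f_0)$ is a negative multiple of $dy$. For even $N$ we define $\omega(t,N)>0$ by $d(y\circ f_0^N)=\omega(t,N)\,dy$ at $\gamma(t)$.

If $t\in\mathbb Z+\frac12$, the orbit of $\gamma(t)$ misses the support of $\rho$. If $t\in\mathbb Z$, it meets the support exactly once, at $\gamma(0)$. So it suffices to obtain $d(y\circ K_\rho)=\kappa\,dy$ at $\gamma(0)$.

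For $d=2$, the linearization of $W$ at $\gamma(0)$ gives $\dot y=-2y$, and we take $\rho=-\frac12(\log\kappa)\rho_0$. For $d\geq3$ it gives $\dot y=-4z_1$, $\dot z_1=2y$. The time-$\pi/\sqrt8$ map of this linear system is minus the identity, and we take $\rho=(\pi/\sqrt8)\rho_0$. □

### 2.2. Boxes and an indestructible connection

In this subsection $d\geq2$, and $f=f_\rho$ is given by Lemma 2.0.2. We denote by $g$ a diffeomorphism $C^1$-close to $f$ on a neighborhood of $\Gamma$, and by $p_g,q_g$ the continuations of $p,q$.

Near $p$ and $q$ we have $f=f_0$. We use coordinates $(u,s)\in\mathbb R\times\mathbb R^{d-1}$, namely $(b,(y,z))$ near $p$ and $(y,(b,z))$ near $q$. In these coordinates,
$$Df(p)=\mathrm{diag}\big(e,\,-e^{-1},\,(\pm e^{-2(i+1)})_i\big),\qquad Df(q)=\mathrm{diag}\big(-e,\,e^{-1},\,(\pm e^{-2(i+1)})_i\big).$$
At both points the local stable manifold is $\{u=0\}$ and the local unstable manifold is $\{s=0\}$.

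For $g$ these manifolds are graphs $u=\xi(s)$ and $s=\zeta(u)$, where $\xi,\zeta\to0$ in $C^1$ as $g\to f$. When working with $g$ we always use the coordinates $(u-\xi(s),\,s-\zeta(u))$, which we again call $(u,s)$. Both coordinate subspaces are then invariant, so
$$g(u,s)=\big(A(u,s)\,u,\;S(u,s)\,s\big), \tag{2}$$
where
$$A=\int_0^1\partial_u(u\circ g)(\tau u,s)\,d\tau,\qquad S=\int_0^1\partial_s(s\circ g)(u,\tau s)\,d\tau .$$

Let $B_p$ and $B_q$ be the boxes $\{|u|\leq\delta,\ |s|\leq\delta\}$. We take $\delta$ small and $g$ close to $f$, so that the boxes and their images lie in the charts, and so that $A$ and $S$ are within $1/100$ of the corresponding blocks of $Df(p)$ or $Df(q)$. Thus
$$2\leq A\leq3\ \text{ on }B_p,\qquad -3\leq A\leq-2\ \text{ on }B_q,\qquad \|S\|\leq\tfrac12 . \tag{3}$$

Put $J=[10^{-4}\delta,\ \delta/10]$. Since $3^6<10^3$, there is an integer $t_0$ such that, in the coordinates of $f$, the arc $\gamma([t_0,t_0+2])$ lies in $(\operatorname{int}J)\times\{0\}\subset B_p$. Fix an even $N$ such that $f^N(J\times\{0\})\subset\operatorname{int}B_q$.

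For small $\eta>0$ and $g$ close to $f$, the set
$$E=J\times\{|s|\leq\eta\}\subset B_p$$
is mapped into $B_q$ by $g^N$. Define the *height*
$$h=u\circ g^N:E\to\mathbb R .$$
A point of height zero belongs to $W^s(q_g)$. By (2) and (3),
$$\operatorname{sign}h(g(x))=-\operatorname{sign}h(x)\qquad\text{whenever }x,\,g(x)\in E. \tag{4}$$

LEMMA 2.2.1. *$W^u(p_g)$ meets $W^s(q_g)$. Consequently, if $g$ has no cycle, then $W^u(q_g)\cap W^s(p_g)=\emptyset$.*

*Proof.* The segment $J\times\{0\}\subset W^u(p_g)$ contains a point together with its image. By (4), $h$ vanishes somewhere on it. □

The map $f$ commutes with the reflection $b\mapsto-b$. So the same construction applies to the other unstable branch of $p$. We take $g$ close enough to $f$ for all our requirements to hold on both branches.

### 2.3. Proof of Lemma 2.0.3

Now $d\geq3$ and $\kappa=-1$. Near $p$ write $s=(s_1,s')$, and consider the convex half-cone
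$$\mathcal C=\{s:\ s_1>0,\ |s'|\leq s_1\}.$$
On $B_p$, the matrix $S$ is within $1/100$ of a diagonal matrix whose first entry is $-e^{-1}$ and whose other entries have modulus at most $e^{-4}$. Hence
$$S(\mathcal C)\subset-\mathcal C\qquad\text{on }B_p. \tag{5}$$

Let $u_1=b(\gamma(t_0))$ and $u_2=b(\gamma(t_0+\frac12))$, and consider the discs
$$D_j=\{u_j\}\times\{|s|\leq\eta\}\subset E .$$
For $g=f$, Lemma 2.0.2 says that $dh$ is a negative multiple of $ds_1$ at the center of $D_1$, and a positive multiple at the center of $D_2$. We fix $\eta$ small, and then take $g$ close to $f$, so that for every $w\in\mathcal C$,
$$\partial_sh\cdot w<0\ \text{ on }D_1,\qquad \partial_sh\cdot w>0\ \text{ on }D_2. \tag{6}$$

For $f$, one branch of $W^u(q)$ arrives at $p$ along the positive $s_1$-axis. Compact pieces of unstable manifolds vary continuously with the map. So, for $g$ close to $f$, there is a path $c:[0,2]\to W^u(q_g)\cap B_p$ with $c(2)=g^2(c(0))$, along which
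$$|u|<10^{-5}\delta,\qquad |s|<\eta,\qquad s\in\mathcal C .$$

Suppose that $g$ has no cycle. By Lemma 2.2.1, $u$ does not vanish on this path. By symmetry we may assume that $u>0$ on it.

Extend $c$ to $[0,\infty)$ by $c(t+2)=g^2(c(t))$. By (3), $c$ stays in $B_p$ until a first time $T<\infty$ at which $u(c(T))=\delta/10$. For $0\leq t\leq T$, the points $c(t)$ and $g(c(t))$ lie in $B_p\cap\{u>0,\ |s|<\eta\}$. By (5),
$$s(c(t))\in\mathcal C,\qquad s(g(c(t)))\in-\mathcal C. \tag{7}$$

Let $t<T$. Until the forward orbit of $c(t)$ leaves $B_p$, its $u$-coordinate is multiplied at each step by a factor in $[2,3]$. During this passage the orbit visits $E$ at a nonempty set of consecutive times $n\geq0$. At one of these times at least, $u\in\operatorname{int}J$. The height does not vanish at these visits, because $q_g$ has no homoclinic point. By (4), the sign
$$\varepsilon=(-1)^n\operatorname{sign}h(g^n(c(t)))$$
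does not depend on the visit. It is locally constant in $t$, and hence constant on $[0,T)$.

Fix $j\in\{1,2\}$. By the intermediate value theorem there are $t,t'<T$ such that
$$x^+=c(t)\in D_j,\qquad x^-=g(c(t'))\in D_j .$$
Then $h(x^+)$ has sign $\varepsilon$ and $h(x^-)$ has sign $-\varepsilon$. So $h(x^+)-h(x^-)$ has sign $\varepsilon$.

On the other hand, (7) gives $s(x^+)-s(x^-)\in\mathcal C$. Integrating (6) along the segment from $x^-$ to $x^+$, we find that $h(x^+)-h(x^-)$ is negative if $j=1$ and positive if $j=2$. Thus $\varepsilon=-1$ and $\varepsilon=1$, a contradiction. □

### 2.4. Proof of Lemma 2.0.4

We modify $f_\rho$ away from $\Gamma$ so that it becomes the identity on a ball.

Near $\gamma(\frac12)$, the functions
$$a,\quad Y=by,\quad Z=\sqrt2\,z_1,\quad z_2,\ \dots,\ z_{d-2}$$
form a chart. We choose it disjoint from $\Sigma$ and from the support of $\rho$, and invariant under rotations of the $(Y,Z)$-plane. These rotations preserve $V$, and the rotation by $\pi$ is $\sigma$.

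Let $Q$ rotate $(Y,Z)$ by an angle $\theta(a,Y^2+Z^2,z_2,\dots,z_{d-2})$. We take $\theta$ smooth, compactly supported in the chart, zero near $\Gamma$, and equal to $\pi$ on a closed ball $D$. Choose a smooth $\sigma$-invariant function $\chi\geq0$ which equals $1$ near $\Gamma$ and vanishes exactly on $D\cup\sigma(D)$. Let $\psi_t$ be the flow of $\chi X$, and set
$$F=K_\rho\circ Q\circ\sigma\circ\psi_1 .$$
Then $F=f_\rho$ near $\Gamma$, and $F$ is the identity on $D\cup\sigma(D)$.

As in (1), $V\circ F\leq V$, with strict inequality outside $\Gamma\cup\Sigma\cup D\cup\sigma(D)$. So every recurrent point of $F$ has period at most two, and $F$ has zero entropy.

Each of the four factors of $F$ is isotopic to the identity; for $\sigma$ this holds because $\sigma\in SO(d+1)$. The standard homotopy equivalence
$$\mathrm{Diff}(S^d)\simeq O(d+1)\times\mathrm{Diff}(\mathbb D^d\ \mathrm{rel}\ \partial)$$
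shows that $F$ is also isotopic to the identity relative to a smaller ball inside $D$. Removing the center of that ball gives the required diffeomorphism of $\mathbb R^d$. □

## 3. Proof of Theorem B

From now on $d=2$. We keep the notation of subsection 2.2. Now $S$ is a nonzero number, and an even number of iterations inside a box preserves the signs of $u$ and $s$.

In each box, put $\lambda=|A(0)|\in[2,3]$ and $\mu=|S(0)|$. These numbers depend on $g$ and on the box. We say that $g$ has *bounded distortion* if, whenever $x,\dots,g^{n-1}(x)$ lie in one of the two boxes,
$$\frac12\leq\lambda^{-n}\prod_{i<n}|A(g^i(x))|\leq2,\qquad \frac12\leq\mu^{-n}\prod_{i<n}|S(g^i(x))|\leq2. \tag{8}$$
The Hölder hypothesis enters through the next lemma.

LEMMA 3.0.1. *The size $\delta$ of the boxes can be chosen, depending only on $f_0$, so that the following holds. Let $f'$ be $C^2$-close to $f_0$ on fixed neighborhoods of $p$ and $q$, and let $0<\alpha<1$ and $C>0$. Then every $g$ which has $C^{1+\alpha}$ norm at most $C$ and is sufficiently $C^1$-close to $f'$ has bounded distortion.*

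*Proof.* We use the stable manifold theorem with the usual bounds given by the graph transform [HPS]: the local invariant manifolds vary continuously in $C^1$, and a $C^2$ or $C^{1+\alpha}$ bound on the map gives a bound of the same kind on them.

Write $|x|=|u|+|s|$. The functions $\log|A_{f'}|$ and $\log|S_{f'}|$ have a Lipschitz constant $L$ which is independent of $f'$ and of small $\delta$. Choose $\delta$ with $4L\delta\leq\frac14$.

The function $\Delta=\log|A_g|-\log|A_{f'}|$ is bounded in $C^\alpha$, and it tends uniformly to zero as $g\to f'$. Hence $|\Delta(x)-\Delta(0)|\leq\epsilon|x|^{\alpha/2}$, where $\epsilon\to0$ as $g\to f'$.

By (3), an orbit segment in a box satisfies $|g^i(x)|\leq\delta\,(2^{-i}+2^{-(n-1-i)})$. Therefore
$$\sum_{i<n}\Big|\log|A_g(g^i(x))|-\log\lambda\Big|\leq4L\delta+\frac{2\epsilon\,\delta^{\alpha/2}}{1-2^{-\alpha/2}} .$$
This is less than $\log2$ for $g$ close to $f'$. The same argument applies to $S$. □

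We fix this $\delta$, and reduce Theorem B to the following statement.

THEOREM 3.1. *Let $f=f_\rho$ be given by Lemma 2.0.2, with $\kappa>0$ small enough. Let $g$ be sufficiently $C^1$-close to $f$ on a neighborhood of $\Gamma$ containing the boxes. If $g$ has bounded distortion and $W^u(q_g)\cap W^s(p_g)=\emptyset$, then $g$ has positive topological entropy.*

Assume this for the moment. Let $f'=f_{\rho'}$, where $\rho'\geq0$ is a polynomial sufficiently $C^2$-close to $\rho$. The map $f'$ is analytic. By Lemma 2.0.1 it has zero entropy and finitely many recurrent points, all hyperbolic.

Let $g$ have $C^{1+\alpha}$ norm at most $C$ and be sufficiently $C^1$-close to $f'$. If $g$ had no cycle, then Lemmas 2.2.1 and 3.0.1 and Theorem 3.1 would show that it has positive entropy. But a $C^{1+\alpha}$ diffeomorphism of a closed surface with positive entropy has a transversal homoclinic orbit, by Katok's theorem [K]. Such an orbit is a cycle. This proves Theorem B on $S^2$.

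For the other surfaces we change $f_\rho$ near the four maxima of $V$, where $V=\frac14$. Multiply $X_0$ by a function of $V$ which equals $1$ for $V\leq\frac18$ and vanishes near $\frac14$. Inside the region where it vanishes, remove a small disc $D$ around one maximum, bounded by a level curve of $V$. Remove $\sigma(D)$ as well.

Along the two boundary curves attach two copies of a compact orientable surface of genus $j$ with one or two boundary circles. In the second case, glue the two remaining circles to each other by the identity. We obtain the closed orientable surface of genus $2j$ or $2j+1$. The involution $\sigma$ extends by exchanging the two copies.

Extend the metric and $V$ smoothly and $\sigma$-invariantly, with $V>\frac18$ on the new part. There put $X=-\nabla V$ and $\rho=0$. Inequality (1) still holds, so all recurrent points have period at most two and the entropy is zero. Nothing has changed near $\Gamma$, so the preceding argument applies with this map as $f'$. This proves Theorem B.

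It remains to prove Theorem 3.1.

### 3.1. Choice of the constants

The order of the choices matters, because those made before $\kappa$ must depend only on $f_0$. Recall that $f=f_0$ on $\Gamma$, and that $\delta$, $J$, $t_0$ and $N$ are already fixed.

1. Put
$$\omega_-=\tfrac12\min\{\omega(t_0+\tfrac12,N),\ \omega(t_0+\tfrac32,N)\},\qquad \omega_+=2\max\{\omega(t_0,N),\ \omega(t_0+1,N)\}.$$

2. Choose $\Lambda>1$ such that $s>\delta/\Lambda$ on $f^N(J\times\{0\})\subset B_q$.

3. Choose an even $m$ with $2^m\geq\max\{4\Lambda,10^5\}$, and put $J'=[3^{-m}\delta/10,\ \delta/10]$.

4. Choose an even $N'$ and $\Lambda'>1$ such that $f^{N'}$ maps the segment $J'\times\{0\}\subset B_q$ into $\operatorname{int}B_p\cap\{s>\delta/\Lambda'\}$.

5. Choose $\kappa\in(0,1)$ with
$$\kappa\leq\frac{\omega_-}{160\,\omega_+\,\Lambda'\,27^{m}}. \tag{9}$$

This determines $f$. Let
$$E'=J'\times\{|s|\leq\eta\}\subset B_q,\qquad h'=u\circ g^{N'}:E'\to\mathbb R .$$
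We choose $\eta$ small enough that the following hold for all $g$ close to $f$.

(a) $g^N(E)\subset B_q\cap\{s\geq\delta/\Lambda\}$ and $g^{N'}(E')\subset B_p\cap\{s\geq\delta/\Lambda'\}$.

(b) $\partial_sh'>0$ on $E'$.

(c) There are $u^+,u^-\in J$, depending on $g$, such that for $0\leq s\leq\eta$,
$$h(u^+,s)\geq\omega_-\,s,\qquad h(u^-,s)\leq\kappa\,\omega_+\,s .$$

Property (a) holds by continuity. For (b), note that $f=f_0$ near the circle $\{b=0\}$, and that $f_0$ preserves each side of this circle.

For (c), consider the point $w=(b(\gamma(t_0+\frac12)),0)\in E$ and its image $g(w)$, which is close to $\gamma(t_0+\frac32)$. By Lemma 2.0.2, $\partial_sh\geq\omega_-$ on the vertical segments of $E$ through these two points. By (4), $h\geq0$ at one of them, and we let $u^+$ be its $u$-coordinate. Similarly, $\partial_sh\leq\kappa\omega_+$ on the vertical segments through $(b(\gamma(t_0)),0)$ and its image. At one of these two points $h\leq0$, and this gives $u^-$.

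Finally, let $\mathcal N=\{V\leq v\}$ with $v>0$ small. By (1), $f(\mathcal N)\subset\operatorname{int}\mathcal N$. Hence $W^u(q_g)\subset\mathcal N$ for $g$ close to $f$. In the coordinates of $f$ we have $V=(us)^2$ in both boxes. So, for $v$ small and $g$ close to $f$, the following also hold.

(d) $|s|\leq\eta$ at the points of $W^u(q_g)$ which lie in $B_p\cap\{u\in J\}$ or in $B_q\cap\{u\in J'\}$.

(e) $|u|\leq10^{-6}\,3^{-m}\delta$ at the points of $W^u(q_g)$ which lie in $B_q\cap\{s\geq\delta/\Lambda\}$ or in $B_p\cap\{s\geq\delta/\Lambda'\}$.

Now let $g$ be as in Theorem 3.1. Since $W^u(q_g)$ misses $W^s(p_g)$, the function $h'$ does not vanish on $J'\times\{0\}$. Conjugating by the reflection $b\mapsto-b$ if necessary, we may assume that it is positive there. By (b), there is $h_0>0$, depending on $g$, such that
$$h'\geq h_0\qquad\text{on }J'\times[0,\eta]. \tag{10}$$

### 3.2. Paths and their returns

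A path in a box *crosses* an interval $I$ if $u\in I$ along the path and $u$ takes the two extreme values of $I$ at its endpoints.

*Definition.* Let $c$ be a path contained in $W^u(q_g)$.

- It is a *$q$-path* if it lies in $B_q$, crosses $J'$, and satisfies $s\geq0$ and $\max s\leq4\Lambda\min s$.
- It is a *$p$-path* if it lies in $B_p$, crosses $J$, and satisfies $s>0$ and $\max s\leq4\Lambda'\min s$.

By (d), $q$-paths lie in $E'$ and $p$-paths lie in $E$. The segment $J'\times\{0\}$ is a $q$-path.

LEMMA 3.2.1. *Let $I=[i_1,i_2]\subset(0,\delta/10]$ and let $n>0$ be even. Consider a path in one of the boxes along which $s\geq\delta/\Lambda_0$, for some $\Lambda_0>1$. Assume that on this path $u$ takes a value at most $\frac12i_1\lambda^{-n}$ and a value at least $2i_2\lambda^{-n}$. Then some subpath stays in the box for $n$ iterations, and its $n$-th image crosses $I$ and satisfies*
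$$\frac{\mu^n\delta}{2\Lambda_0}\leq s\leq2\mu^n\delta .$$

*Proof.* Take a subpath crossing $[\frac12i_1\lambda^{-n},\,2i_2\lambda^{-n}]$. By (8) and induction, its first $n$ iterates satisfy $|u|\leq4i_2<\delta$, so they stay in the box. Its $n$-th image has $u\leq i_1$ at one end and $u\geq i_2$ at the other, and so contains a subpath crossing $I$. The bounds on $s$ follow from (8). □

The next lemma says that the trip from $q$ to $p$ loses nothing, whatever the shape of $h'$ on $J'\times\{0\}$.

LEMMA 3.2.2. *There are $\tau_1$ and $s_0>0$, depending only on $g$, such that every $q$-path has a subpath whose image, after at most $\tau_1$ iterations, is a $p$-path with $\min s\geq s_0$.*

*Proof.* Let $x_1$ be the endpoint of the $q$-path where $u=\delta/10$. By (3), the first $m$ iterates of the other endpoint stay in $B_q\cap\{|u|\leq\delta/10\}$. Those of $x_1$ do not. Moving along the path, we find a point $x_0$ whose first $m$ iterates stay in this set and which satisfies $u(g^m(x_0))=\delta/10$. Moreover,
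$$0\leq s(g^m(x_0))\leq2^{-m}s(x_0)\leq2^{-m}\,4\Lambda\,s(x_1)\leq s(x_1).$$
By (b), $h'(x_1)\geq h'(g^m(x_0))$.

By (a) and (e), the point $g^{N'}(x_0)$ stays in $B_p$ for $m$ further iterations. Hence (3) gives $h'(g^m(x_0))\geq2^mh'(x_0)$. We conclude that
$$h'(x_1)\geq10^5\,h'(x_0).$$

Use the value of $\lambda$ at $p_g$, and let $n$ be the largest even integer with
$$h'(x_0)\leq\tfrac12\,10^{-4}\delta\,\lambda^{-n}.$$
It is positive by (e), and it is bounded in terms of $g$ by (10). By maximality, $h'(x_0)>\frac1{18}10^{-4}\delta\lambda^{-n}$. Therefore $h'(x_1)\geq\frac15\delta\lambda^{-n}$.

Apply Lemma 3.2.1 to the image of the $q$-path under $g^{N'}$, with $I=J$ and $\Lambda_0=\Lambda'$. We obtain a $p$-path after $N'+n$ iterations. The bound on $n$ gives both $\tau_1$ and $s_0$. □

The trip from $p$ to $q$ doubles the number of paths. This is where the smallness of $\kappa$ is used.

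LEMMA 3.2.3. *There are $\tau_2$ and $\delta_0>0$, depending only on $g$, such that every $p$-path with $\min s\geq s_0$ has two subpaths with the following properties.*

1. *Each of them becomes a $q$-path after at most $\tau_2$ iterations.*
2. *For some $k\leq\tau_2$, their $k$-th images are at distance at least $\delta_0$ from each other.*

*Proof.* Let $s_*$ be the minimum of $s$ on the $p$-path. The path meets the vertical segments at $u^+$ and $u^-$. By (c), the height takes on it a value at least $\omega_-s_*$ and a value at most $4\kappa\omega_+\Lambda's_*$.

Use the value of $\lambda$ at $q_g$, and let $n$ be the smallest even integer with
$$\tfrac15\delta\lambda^{-n}\leq\omega_-s_* .$$
It is positive by (a) and (e). It is bounded in terms of $g$, because $s_*\geq s_0$. By minimality, $\omega_-s_*\leq2\delta\lambda^{-n}$. Using (9) and $\lambda\leq3$, we get
$$4\kappa\omega_+\Lambda's_*\leq\frac{8\kappa\omega_+\Lambda'}{\omega_-}\,\delta\lambda^{-n}\leq\frac{27^{-m}}{20}\,\delta\lambda^{-n}\leq\frac12\cdot\frac{3^{-m}\delta}{10}\,\lambda^{-n-2m}.$$

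So the image of the $p$-path under $g^N$ satisfies the hypotheses of Lemma 3.2.1, with $I=J'$ and $\Lambda_0=\Lambda$, for both of the times $n$ and $n+2m$. This gives two subpaths, which become $q$-paths after $N+n$ and $N+n+2m$ iterations respectively.

At time $k=N+n$ both subpaths lie in $B_q$. The first satisfies $u\geq3^{-m}\delta/10$. By (3), the second satisfies $|u|\leq4^{-m}\delta/10$. These conditions define disjoint compact subsets of $B_q$, and we let $\delta_0$ be the distance between them. □

### 3.3. Proof of Theorem 3.1

Put $\tau=\tau_1+\tau_2$. By Lemmas 3.2.2 and 3.2.3, every $q$-path has two subpaths which become $q$-paths within $\tau$ iterations, and whose images are $\delta_0$-apart at some common time not exceeding $\tau$.

Start with the $q$-path $J'\times\{0\}$ and repeat this step $j$ times. We obtain $2^j$ subpaths of the initial segment. Choose one point in each of them.

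Any two of these subpaths have a last common ancestor, which becomes a $q$-path at a time not exceeding $(j-1)\tau$. So the orbits of the two chosen points are $\delta_0$-apart at some time not exceeding $j\tau$. Since $j$ is arbitrary,
$$h_{\mathrm{top}}(g)\geq\frac{\log2}{\tau}>0 .$$
This completes the proof of Theorem 3.1, and hence of Theorem B. □
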